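\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Ind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\hss$\mid$\hss} \lower.9\ht0\hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\K}{\mathbb{K}}

\title{On generic types in NSOP$_{1}$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
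We study groups definable in NSOP$_{1}$ theories. A definably amenable group in such a theory has a global type no translate of which Kim-forks. We show that without amenability the theory of generic types breaks down completely. Every non-solvable connected linear algebraic group $G$ has an NSOP$_{1}$ expansion in which $G$ is the union of two definable sets, each having infinitely many translates no three of which meet. It has another in which $G$ is the union of three definable sets, each having infinitely many pairwise disjoint translates. These numbers are optimal. Such a group has no generic type with respect to forking, to Kim-forking, or to any invariant S1 ideal.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Forking is applied to algebra mostly by way of generic types. Soon after Kim and Pillay developed non-forking independence in simple theories, Pillay showed that every group definable in a simple theory has a global type all of whose translates are non-forking \cite{Pil98}. The theory of stabilizers and connected components in that setting rests on this fact. Hrushovski later isolated the hypothesis needed for the stabilizer theorem, namely a translation invariant ideal with the S1 property \cite{Hru12}. In NIP theories such types may fail to exist, and they exist exactly in the definably amenable groups \cite{HP11}, \cite{CS18}. In simple theories, by contrast, they exist even in groups which carry no invariant measure \cite{CHK23}.

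Kaplan and Ramsey showed that much of simplicity theory extends to NSOP$_{1}$ theories once forking is replaced by \emph{Kim-forking} \cite{KR20}. Over models, Kim-independence is symmetric and satisfies Kim's lemma and the independence theorem. It was subsequently shown to be transitive \cite{KR21} and to have local character on a club \cite{KRS19}. By theorems of Mutchnik \cite{Mut25} and Chernikov \cite{Che26}, the class to which these results apply is also the class of NSOP$_{2}$ theories and the class of NSOP$_{3}$ theories. The theory of groups has not been extended in the same way. Dobrowolski observed that the most literal definition of a generic element in terms of Kim-independence already fails in a vector space with a bilinear form \cite{Dob23}. That group is abelian, however, and it does have generic types in other senses. So his example leaves open whether every NSOP$_{1}$ group has generic types in some weaker sense.

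Here we show that it need not. Call a global type of a definable group \emph{Kim-generic} over a model $M$ if none of its left translates Kim-forks over $M$. This is weaker than the notion used in simple and NIP theories. Our first observation is that Kim's lemma gives Kim-generic types in every definably amenable NSOP$_{1}$ group. To rule out generic types of any kind, we use an obstruction that does not mention independence. Say that $G$ is \emph{$(m,\ell)$-paradoxical} if it is a union of $m$ definable sets, each of which has an infinite family of left translates in which any $\ell$ have empty intersection. Each of these sets must be small for any translation invariant notion of size with a chain condition. We prove the following.

\begin{thm}\label{intro}
Let $G$ be a connected linear algebraic group over a countable algebraically closed field $F$, and let $m,\ell\geq 2$. There is an NSOP$_{1}$ expansion of an algebraically closed field containing $F$ in which $G$ is $(m,\ell)$-paradoxical if and only if $G$ is not solvable and $(m,\ell)\neq(2,2)$.
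\end{thm}

For example, there is an NSOP$_{1}$ theory with a definable set $X\subseteq \mathrm{SL}_{2}$ such that both $X$ and its complement have translates which Kim-divide, over every model. Groups in simple theories are never paradoxical, and $(2,2)$-paradoxical groups have the strict order property. Thus every paradox compatible with NSOP already occurs in an NSOP$_{1}$ theory. We should be plain about the scope of this result. It settles, negatively, one question about how far the theory of \cite{KR20} extends. It is not a structure theorem comparable to those proved there.

The closest earlier work is the construction by Chernikov, Hrushovski, Kruckman, Krupi\'nski, Moconja, Pillay, and Ramsey of a simple group which is not definably amenable \cite{CHK23}. We take from it the idea of coloring an algebraic group generically, subject to constraints along a free subgroup. Their constraints involve finitely many translates. We need infinitely many, and these must form a definable family. We get one by naming an infinite independent set of generic points, as in the $H$-structures of Berenstein and Vassiliev \cite{BV16}. A by-product is another proof of Mutchnik's theorem that the existence axiom can fail in an NSOP$_{1}$ theory \cite{Mut24}.

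In Section \ref{genericsection} we discuss generic types and prove the two positive statements, concerning amenable groups and the case $(2,2)$. In Section \ref{forestsection} we study the Cayley forest of an independent set of generic points and prove the coloring lemma on which the construction depends. In Section \ref{theorysection} we build the theory and describe its types. In Section \ref{itsection} we prove the independence theorem and identify Kim-independence. Section \ref{mtsection} contains the main theorem and its consequences.

\section{Generic types}\label{genericsection}

\subsection{Kim-independence}

In this section $T$ is a complete theory with monster model $\M$. We write $a\ind^{u}_{M}b$ if $\tp(a/Mb)$ is finitely satisfiable in $M$. A formula $\varphi(x;b)$ \emph{Kim-divides} over a model $M$ if $\{\varphi(x;b_{i}):i<\omega\}$ is inconsistent for some Morley sequence $(b_{i})_{i<\omega}$ over $M$ in a global $M$-invariant extension of $\tp(b/M)$. It \emph{Kim-forks} if it implies a finite disjunction of formulas which Kim-divide. We write $a\ind^{K}_{M}b$ if no formula in $\tp(a/Mb)$ Kim-forks over $M$.

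\begin{fact}\label{kimfacts}
\cite[Theorem 3.16, Lemma 3.18, Proposition 3.19, Corollary 5.17]{KR20} Suppose $T$ is NSOP$_{1}$ and $M\models T$.
\begin{enumerate}
\item If $\varphi(x;b)$ Kim-divides over $M$, this is witnessed by every Morley sequence in every global $M$-invariant extension of $\tp(b/M)$.
\item A formula which Kim-forks over $M$ Kim-divides over $M$.
\item If $a\ind^{K}_{M}b$, then $\acl(Ma)\ind^{K}_{M}\acl(Mb)$. Moreover, every global $M$-invariant extension of $\tp(b/M)$ has a Morley sequence over $M$ which starts with $b$ and is $Ma$-indiscernible.
\end{enumerate}
\end{fact}

\begin{fact}\label{array}
\cite[Proposition 2.4, Remark 2.5]{KR20} Suppose $T$ has SOP$_{1}$ and fix a Skolemization. Then there are a formula $\varphi(x;y)$ of $T$ and a sequence of pairs $\overline{c}_{i}=(c_{i,0},c_{i,1})$, $i<\omega$, with the following properties. In the Skolemized language the sequence is indiscernible and $c_{i,0}\equiv_{\overline{c}_{<i}}c_{i,1}$. The set $\{\varphi(x;c_{i,0}):i<\omega\}$ is consistent, and $\{\varphi(x;c_{i,1}):i<\omega\}$ is $2$-inconsistent.
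\end{fact}

The next criterion is a form of one due to Chernikov and Ramsey \cite{CR16}. We include the argument for the version we use.

\begin{lem}\label{criterion}
Suppose $\ind$ is an $\Aut(\M)$-invariant relation over models such that
\begin{enumerate}
\item $a\ind^{u}_{M}b$ implies both $a\ind_{M}b$ and $b\ind_{M}a$;
\item if $a_{1}\equiv_{M}a_{2}$, $a_{1}\ind_{M}b$, $a_{2}\ind_{M}c$, and $b\ind_{M}c$, then there is $a$ with $a\equiv_{Mb}a_{1}$ and $a\equiv_{Mc}a_{2}$.
\end{enumerate}
Then $T$ is NSOP$_{1}$.
\end{lem}

\begin{proof}
Suppose not, and take $\varphi$ and $(\overline{c}_{i})$ as in Fact \ref{array}. By Ramsey and compactness, we may assume that the sequence has length $\omega+2$ and is indiscernible, in the Skolemized language, over a realization $e$ of $\{\varphi(x;c_{i,0}):i<\omega+2\}$. Let $M$ be the Skolem hull of $\overline{c}_{<\omega}$. Then $\overline{c}_{\omega}\ind^{u}_{M}e\overline{c}_{\omega+1}$. Put $b=c_{\omega,1}$ and $c=c_{\omega+1,1}$. Both have the type of $c_{\omega,0}$ over $M$, so there are $a_{1},a_{2}$ with $a_{1}b\equiv_{M}ec_{\omega,0}\equiv_{M}a_{2}c$. By (1) and (2), $\varphi(x;b)\wedge\varphi(x;c)$ is consistent, a contradiction.
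\end{proof}

\subsection{Amenable groups and paradoxical groups}

\begin{defn}
Let $G$ be a group definable over $M\models T$.
\begin{enumerate}
\item A global type $p$ in $G$ is \emph{Kim-generic} over $M$ if $gp$ does not Kim-fork over $M$ for any $g\in G(\M)$. It is \emph{f-generic} over $M$ if no $gp$ forks over $M$.
\item $G$ is \emph{definably amenable} if there is a left invariant finitely additive probability measure on the definable subsets of $G(M)$.
\item $G$ is \emph{$(m,\ell)$-paradoxical} if there are definable sets $X_{i}$ with $G=\bigcup_{i<m}X_{i}$ and infinite sets $S_{i}\subseteq G$ such that each family $(sX_{i})_{s\in S_{i}}$ is $\ell$-inconsistent.
\end{enumerate}
\end{defn}

A formula which Kim-divides also divides, so f-generic types are Kim-generic.

\begin{prop}\label{amenable}
Suppose $T$ is NSOP$_{1}$ and $G$ is definable over $M\models T$. If $G(M)$ is definably amenable, then $G$ has a Kim-generic type over $M$.
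\end{prop}

\begin{proof}
Let $\mu$ be the measure. Expand $M$ by a predicate for $\{b:\mu(\varphi(x;b))\geq r\}$, for each formula $\varphi$ and each rational $r$. We may assume that $\M$ is the reduct of a monster model of this expansion. The new predicates extend $\mu$ to a left invariant measure on the definable subsets of $G(\M)$, and $\mu(\varphi(x;b))$ depends only on the type of $b$ in the expansion.

Suppose $\mu(\varphi(x;b))>0$. In the expansion, choose a Morley sequence $(b_{i})_{i<\omega}$ in a global coheir of the type of $b$ over $M$. It is also a Morley sequence in a global coheir in the sense of $T$. The formulas $\varphi(x;b_{i})$ all have the same positive measure, so they are not $k$-inconsistent for any $k$. By indiscernibility they are consistent. By Fact \ref{kimfacts}, $\varphi(x;b)$ does not Kim-fork over $M$. Hence any global type containing all sets of measure $1$ is Kim-generic over $M$.
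\end{proof}

Recall that an $\Aut(\M/A)$-invariant ideal of definable sets is \emph{S1} if, for every $A$-indiscernible sequence $(b_{i})_{i<\omega}$, whenever $\varphi(x;b_{0})\wedge\varphi(x;b_{1})$ is in the ideal, so is $\varphi(x;b_{0})$. Such an ideal contains every formula which divides over $A$ \cite[Lemma 2.9]{Hru12}.

\begin{lem}\label{nogenerics}
Suppose $G$ is $(m,\ell)$-paradoxical, and that $G$ and the sets $X_{i}$, $S_{i}$ are all $\emptyset$-definable. Then $G$ has no Kim-generic type over any model. Moreover, no proper ideal of definable subsets of $G$ is both left invariant and S1 over a small set.
\end{lem}

\begin{proof}
Let $M$ be a small model and let $s_{i}\in S_{i}\setminus M$. A Morley sequence in a global coheir of $\tp(s_{i}/M)$ consists of distinct elements of $S_{i}$. So $s_{i}X_{i}$ Kim-divides over $M$. Every global type $p$ in $G$ contains some $X_{i}$, and then $s_{i}p$ Kim-divides over $M$. Similarly, a left invariant ideal which is S1 over a subset of $M$ contains each $s_{i}X_{i}$, hence each $X_{i}$, hence $G$.
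\end{proof}

\begin{prop}\label{twopieces}
A definably amenable group is not $(m,\ell)$-paradoxical for any $m,\ell$. If a definable group is $(2,2)$-paradoxical, then $T$ has the strict order property.
\end{prop}

\begin{proof}
If $n$ translates of $X$ are $\ell$-inconsistent, then $n\mu(X)<\ell$. So the sets $X_{i}$ of a paradox would all be null. This gives the first statement.

For the second, note that neither $X_{0}$ nor $X_{1}$ is all of $G$, so both are nonempty. After translating, we find $g,g',h$ such that $X_{0},gX_{0},g'X_{0}$ are pairwise disjoint and $hX_{1}\cap X_{1}=\emptyset$. Then $gX_{0}\subsetneq X_{1}$ and $hX_{1}\subseteq X_{0}$. So the sets $(hg)^{n}X_{0}$ form a strictly decreasing chain of uniformly definable sets.
\end{proof}

\section{Forests}\label{forestsection}

From now until the end of Section \ref{itsection}, $F$ is a countable algebraically closed field and $G$ is a non-solvable connected linear algebraic group over $F$. All fields contain $F$. We write $AB$ for the compositum of $A$ and $B$, and $A\ind^{\alg}_{C}B$ for algebraic independence.

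\subsection{Free sets}

\begin{defn}
A set $S\subseteq G(K)$ is \emph{free over} $A\subseteq K$ if every tuple of $n$ distinct elements of $S$ is a generic point of $G^{n}$ over $F(A)$.
\end{defn}

We use the following consequences of additivity of transcendence degree without comment. If $S'\subseteq S$, then $S$ is free over $A$ if and only if $S'$ is free over $A$ and $S\setminus S'$ is free over $A\cup S'$. If $S$ is free over $A$, then it is free over $A\cup B$ if and only if $S\ind^{\alg}_{A}B$.

Since $G$ is not solvable, it has a subquotient isogenous to $\mathrm{SL}_{2}$. So over a suitable extension of $F$ it contains a non-abelian free group, and no nontrivial reduced word vanishes identically on $G^{n}$. As $G^{n}$ is irreducible, a set which is free over $F$ freely generates a free subgroup of $G(K)$.

\begin{defn}
Suppose $S\subseteq G(K)$ is free over $F$. The \emph{forest of $S$} is the graph with vertex set $G(K)$ and, for each $x\in G(K)$ and $s\in S$, an edge labelled $s$ with \emph{tail} $x$ and \emph{head} $sx$. Paths are simple and ignore the direction of edges. A set $Z\subseteq G(K)$ is \emph{convex} if it contains every path with both ends in $Z$. It is \emph{$4$-convex} if it contains every such path with at most $4$ edges.
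\end{defn}

Each component of the forest is a Cayley tree of the free group on $S$. Paths from $x$ to $y$ correspond to reduced words $w$ with $y=wx$.

\begin{lem}\label{words}
Suppose $A$ is a field, $S_{0}\subseteq G(A)$ is free over $F$, and $S_{1}$ is free over $A$. If a reduced word in $S_{0}\cup S_{1}$ has its value in $G(A)$, then all of its letters lie in $S_{0}$. In particular, $G(A)$ is convex in the forest of $S_{0}\cup S_{1}$.
\end{lem}

\begin{proof}
Suppose $s\in S_{1}$ occurs in such a word $w$. Let $s^{*}$ be a generic point of $G$ over $A\cup S_{1}$, and let $w^{*}$ be the result of replacing $s$ by $s^{*}$. The letters of $w$ and of $w^{*}$ have the same field-theoretic type over $A$, so the two words have the same value. But they are distinct reduced words in $S_{0}\cup S_{1}\cup\{s^{*}\}$, which is free over $F$.
\end{proof}

The next lemma is the reason that no cycles of constraints appear when we amalgamate.

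\begin{lem}\label{twofields}
Let $A\subseteq B,C$ be algebraically closed subfields of $K$ with $B\ind^{\alg}_{A}C$. Let $S\subseteq G(K)$, and write $S_{D}=S\cap G(D)$. Suppose that $S_{A}$ is free over $F$, that $S_{B}\setminus S_{A}$ and $S_{C}\setminus S_{A}$ are each free over $A$, and that $S\setminus(S_{B}\cup S_{C})$ is free over $BC$. Then:
\begin{enumerate}
\item $S$ is free over $F$, $S\setminus S_{B}$ is free over $B$, and $S\setminus S_{C}$ is free over $C$.
\item Every path from a point of $G(B)$ to a point of $G(C)$ consists of a path in $G(B)$ ending in $G(A)$, followed by a path in $G(C)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By independence, $S_{C}\setminus S_{A}$ is free over $B$ and $S_{B}\setminus S_{A}$ is free over $C$. The statements follow.

(2) Suppose $y=wx$, where $x\in G(B)$, $y\in G(C)$, and $w$ is reduced. The value of $w$ is in $G(BC)$, so by Lemma \ref{words} its letters lie in $S_{B}\cup S_{C}$. Write $w=w_{1}w_{2}$, where $w_{1}$ is the longest initial segment with all letters in $S_{C}$. We claim that all letters of $w_{2}$ lie in $S_{B}$.

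We may assume $w_{2}$ is nonempty, so its first letter is in $S_{B}\setminus S_{A}$. In a large algebraically closed field, choose an automorphism $\sigma$ over $C$ such that $B^{*}=\sigma(B)$ is independent from $B$ over $C$. Then $B,B^{*},C$ are independent over $A$. Applying $\sigma$ to $y=w_{1}w_{2}x$ gives $y=w_{1}\sigma(w_{2})\sigma(x)$. Therefore
$$
\sigma(w_{2})^{-1}w_{2}=\sigma(x)x^{-1}\in G(BB^{*}).
$$
The word on the left is reduced, because $\sigma$ moves the first letter of $w_{2}$. The set $S_{B}\cup\sigma(S_{B})$ is free over $F$, and $S_{C}\setminus S_{A}$ is free over $BB^{*}$. By Lemma \ref{words}, no letter of $w_{2}$ lies in $S_{C}\setminus S_{A}$. This proves the claim.

Now $w_{2}x=w_{1}^{-1}y$ lies in $G(B)\cap G(C)=G(A)$, and it divides the path as required.
\end{proof}

\subsection{Colorings}

Fix $(m,\ell)\in\{(2,3),(3,2)\}$. Suppose $S$ is free over $F$ and is partitioned into sets $S_{i}$, $i<m$. An edge has \emph{color} $i$ if its label is in $S_{i}$. A \emph{coloring} of $Z\subseteq G(K)$ is a partition of $Z$ into sets $X_{i}$, $i<m$.

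\begin{defn}
Given a coloring of $Z$, an edge with both ends in $Z$ is \emph{active} if it has the same color as its tail. The coloring is \emph{admissible} if each vertex of $Z$ is the head of fewer than $\ell$ active edges of each color.
\end{defn}

For $s\in S_{i}$, we have $y\in sX_{i}$ exactly when the edge with label $s$ and head $y$ is active. So a coloring of $G(K)$ is admissible if and only if each family $(sX_{i})_{s\in S_{i}}$ is $\ell$-inconsistent.

\begin{lem}[Coloring Lemma]\label{coloring}
Every admissible coloring of a $4$-convex set $Z$ extends to an admissible coloring of $G(K)$ in which no active edge has its head in $Z$ and its tail outside $Z$.
\end{lem}

\begin{proof}
We color each component $C$ of the forest with $Z$ removed separately. Choose a root of $C$, so that we may speak of parents and children. Call $x\in C$ a \emph{boundary vertex} if it is adjacent to $Z$. By $4$-convexity, a boundary vertex has exactly one edge to $Z$, and distinct boundary vertices of $C$ are at distance at least $3$. In particular:
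\begin{itemize}
\item[$(*)$] for each $y\in C$, at most one vertex among $y$ and its children is a boundary vertex.
\end{itemize}

\textbf{Case 1}: $(m,\ell)=(2,3)$. Give a boundary vertex the color opposite to that of its edge to $Z$. Give any other vertex the color opposite to that of the edge to its parent, or color $0$ if it is the root. No edge from $C$ into $Z$ is active. An active edge with head $y\in C$ comes from the parent of $y$, or from $Z$, or from a child of $y$ which is a boundary vertex. By $(*)$, the last two possibilities together account for at most one edge. So $y$ is the head of at most two active edges.

\textbf{Case 2}: $(m,\ell)=(3,2)$. Consider the following edges at $x\in C$: the edge to its parent, the edge to $Z$, and the edge to a child which is a boundary vertex. By $(*)$, at most two of them exist. Give $x$ a color different from theirs. No edge from $C$ into $Z$ is active, and no edge from a child to its parent is active. If $y\in C$ is a boundary vertex, the edge from its parent is not active, so only its edge from $Z$ can be an active edge with head $y$. Otherwise, only the edge from its parent can be. So $y$ is the head of at most one active edge.
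\end{proof}

\begin{rem}
For $(m,\ell)=(2,2)$, a single active edge can force colors along arbitrarily long paths, and the lemma is false with any bound in place of $4$. This matches Proposition \ref{twopieces}.
\end{rem}

\section{The theory}\label{theorysection}

\subsection{Amalgamation}

Let $L$ be the language of rings with constants for $F$ and with predicates $S_{i}$ and $X_{i}$, $i<m$, for subsets of $G$. We write $S$ for $\bigcup_{i<m}S_{i}$. Let $\K$ be the class of $L$-structures $K$ such that
\begin{itemize}
\item $K$ is an algebraically closed field containing $F$;
\item the sets $S_{i}(K)$ are pairwise disjoint, and $S(K)$ is free over $F$;
\item the sets $X_{i}(K)$ form an admissible coloring of $G(K)$.
\end{itemize}
This is an elementary class, and it is closed under algebraically closed substructures. To lighten notation, we write $S(B)\setminus A$ for $S(B)\setminus G(A)$.

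\begin{defn}
Suppose $A\subseteq B$ are in $\K$. We say $A$ is \emph{strong} in $B$, written $A\leq B$, if $S(B)\setminus A$ is free over $A$ and every active edge of $B$ with its head in $G(A)$ has its tail in $G(A)$. A \emph{strong embedding} is an embedding with strong image.
\end{defn}

The relation $\leq$ is transitive. If $A\subseteq B\subseteq C$ are in $\K$ and $A\leq C$, then $A\leq B$. The union of a $\leq$-chain is in $\K$, and each member of the chain is strong in the union.

\begin{lem}\label{aclstrong}
If $K\in\K$ and $A\subseteq K$ is algebraically closed in the model-theoretic sense, then $A\leq K$. In particular, elementary substructures are strong.
\end{lem}

\begin{proof}
We may assume $K$ is a monster model of its theory. Each vertex is the head of finitely many active edges, so their tails are algebraic over it.

Now let $a$ be a finite tuple from $A$, and let $E$ be the field of definition of the locus of $a$ over $F(S)^{\alg}$. It is finitely generated over $F$. Since $S$ is free over $F$, we have $F(S')^{\alg}\cap F(S'')^{\alg}=F(S'\cap S'')^{\alg}$ for $S',S''\subseteq S$. So there is a smallest finite $S_{a}\subseteq S$ with $E\subseteq F(S_{a})^{\alg}$. This set is invariant under $\Aut(K/a)$, so it is contained in $G(A)$. As $a\ind^{\alg}_{F(S_{a})}S$, the set $S\setminus S_{a}$ is free over $a$. Since $a$ was arbitrary, $S\setminus A$ is free over $A$.
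\end{proof}

\begin{lem}[Gluing Lemma]\label{gluing}
Let $K$ be an algebraically closed field, and let $D_{1},\ldots,D_{n}$, $n\geq2$, be subfields of $K$, each equipped with a structure in $\K$. Put $S_{i}=\bigcup_{j}S_{i}(D_{j})$ and $S=\bigcup_{i}S_{i}$. Suppose that for all $j\neq k$:
\begin{enumerate}
\item $D_{j}$ and $D_{k}$ induce the same structure on $D_{j}\cap D_{k}$, and it is strong in both;
\item $D_{j}\ind^{\alg}_{D_{j}\cap D_{k}}D_{k}$;
\item $S\setminus(G(D_{j})\cup G(D_{k}))$ is free over $D_{j}D_{k}$.
\end{enumerate}
Then there is a coloring of $G(K)$ for which $K$, with the sets $S_{i}$, is in $\K$ and $D_{j}\leq K$ for all $j$.
\end{lem}

\begin{proof}
By (1), the $S_{i}$ are pairwise disjoint, $S_{i}\cap G(D_{j})=S_{i}(D_{j})$, and the given colorings combine to a coloring of $Z=\bigcup_{j}G(D_{j})$. Lemma \ref{twofields} applies to each pair $D_{j},D_{k}$. It shows that $S$ is free over $F$ and that $S\setminus D_{j}$ is free over $D_{j}$. Together with Lemma \ref{words}, it also shows that $Z$ is convex and that every edge with both ends in $Z$ lies within a single $G(D_{k})$.

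Consider an active edge with its head in $G(D_{j})$ and its tail in $Z$. It lies within some $G(D_{k})$. If $k\neq j$, its head is in $G(D_{j}\cap D_{k})$. As $D_{j}\cap D_{k}\leq D_{k}$, so is its tail. In either case the edge lies within $G(D_{j})$. So the coloring of $Z$ is admissible, and Lemma \ref{coloring} gives the required extension.
\end{proof}

In particular, if $A\leq B$ and $A\leq C$, we may place $B$ and $C$ independently over $A$ and obtain $K\in\K$ with $B,C\leq K$. We call this an \emph{independent amalgam}.

\subsection{Rich structures}

\begin{defn}
A structure $R\in\K$ is \emph{rich} if, whenever $A\leq R$ and $A\leq B$ with $B$ countable, there is a strong embedding of $B$ into $R$ over $A$.
\end{defn}

Rich structures exist. Start from $F$, with $S=\emptyset$ and any coloring, and build a continuous $\leq$-chain of length $\omega_{1}$. At each successor step, use independent amalgams to solve all the countable extension problems over the previous structure. Fix a rich $R$ and let $T_{m,\ell}=\mathrm{Th}(R)$. The main point of this section is that richness passes to saturated models. This is where we need the Coloring Lemma for $4$-convex sets, since $4$-convexity is a first-order condition and convexity is not.

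\begin{prop}\label{saturation}
Suppose $N\models T_{m,\ell}$, $A\leq N$, and $A\leq B\in\K$. Then $B$ embeds strongly over $A$ into some elementary extension of $N$.
\end{prop}

\begin{proof}
Let $u$ be a transcendence basis of $B$ over $A\cup S(B)$. Let $\Sigma$ be the set of formulas over $A$, in variables indexed by $B$, which expresses the following:
\begin{enumerate}[(i)]
\item the quantifier-free diagram of $B$ over $A$;
\item for each $y\in G(B)$ and $i<m$, that $y$ is the head of exactly as many active edges of color $i$ as it is in $B$;
\item that $u$ is algebraically independent over $A\cup S$.
\end{enumerate}
Condition (iii) is expressed by formulas of the form
$$
(\forall\overline{s}\in S)\big(P(u_{0},\overline{a},\overline{s})=0\to P(\,\cdot\,,\overline{a},\overline{s})\text{ is the zero polynomial}\big),
$$
where $u_{0}\subseteq u$ is finite and $\overline{a}$ is from $A$.

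A realization $B'$ of $\Sigma$ in $N'\succeq N$ is strong in $N'$. Indeed, by (ii) all active edges into $G(B')$ lie within $G(B')$. By Lemma \ref{aclstrong} we have $A\leq N'$, so $S(N')\setminus B'$ is free over $A\cup S(B')$, and by (iii) it remains free over $B'$. So it suffices to show that $\Sigma$ is finitely satisfiable. Passing to an elementary extension, we may assume that $N$ is an ultrapower $R^{J}/\mathcal{U}$.

Fix a finite $\Sigma_{0}\subseteq\Sigma$. After naming the values of terms, there are a finite tuple $\overline{b}$ from $B$, a finite $Y_{0}\subseteq G(B)$ with coordinates in $\overline{b}$, and a finite $u_{0}\subseteq u\cap\overline{b}$ such that $\Sigma_{0}$ follows from:
\begin{itemize}
\item finitely many polynomial equations and inequations in $\overline{b}$;
\item the statements recording which predicates $S_{i},X_{i}$ hold of the members of $Y_{0}$;
\item the instances of (ii) for $y\in Y_{0}$;
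\item finitely many instances of (iii) for $u_{0}$.
\end{itemize}
We may assume that all the parameters from $A$ occur in $\overline{b}$.

Let $N_{1}$ be an independent amalgam of $N$ and $B$ over $A$. Let $Y_{1}$ consist of $Y_{0}$ and the tails of all active edges with head in $Y_{0}$. Form $Y$ by adding to $Y_{1}$ all paths in the forest of $N_{1}$ between two points of $Y_{1}$, and the shortest path from each point of $Y_{1}$ to $G(N)$, when there is one. By Lemmas \ref{words} and \ref{twofields}, $Y$ is a finite subset of $G(B)$. Since $G(N)$ is convex, so is $Z=G(N)\cup Y$. Let $S'$ be the finite set of elements of $S(B)\setminus A$ which belong to $Y_{0}$ or label an edge with both ends in $Y$. Enlarge $\overline{b}$ so that it contains the coordinates of $Y$ and $S'$.

Consider the forest of $S(N)\cup S'$, with the coloring of $Z$ inherited from $N_{1}$. The following hold.
\begin{enumerate}[(a)]
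\item $S'$ is free over $N$, and $u_{0}$ is algebraically independent over $N\cup S'$.
\item $Z$ is $4$-convex, its coloring is admissible, and no active edge goes from $Z\setminus G(N)$ into $G(N)$.
\item The equations, inequations, and statements about $Y_{0}$ listed above are true, where we count only the active edges with tail in $Z$.
\end{enumerate}
Every vertex connected to $Z$ in this forest lies in $G(N(\overline{b}))$. So these statements remain true in any field extending $N(\overline{b})$.

Let $V$ be the locus of $\overline{b}$ over $N$. It is an ultraproduct of varieties $V_{j}$ over $R$. Irreducibility and dimension are definable in families \cite{vdDS84}, so we may assume that each $V_{j}$ is irreducible. Let $\overline{b}_{j}$ be a generic point of $V_{j}$ over $R$, and let $K_{j}=R(\overline{b}_{j})^{\alg}$. The ultraproduct of the $\overline{b}_{j}$ is a generic point of $V$ over $N$, so we may identify it with $\overline{b}$. Write $Y_{j}$, $S'_{j}$, and so on, for the sets in $K_{j}$ which correspond to $Y$, $S'$, and so on.

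Put $S(K_{j})=S(R)\cup S'_{j}$ and $Z_{j}=G(R)\cup Y_{j}$, copying the colors from $R$ and from $B$. Statement (a) concerns the dimensions of projections of $V$. Statements (b) and (c) are first-order, once we have a predicate for the base field. So, by \L o\'s's theorem, for $\mathcal{U}$-almost all $j$ the colors are well defined and (a)--(c) hold for $R$, $Z_{j}$, and $\overline{b}_{j}$.

Fix such a $j$. By Lemma \ref{coloring}, the coloring of $Z_{j}$ extends so that $K_{j}\in\K$ and $R\leq K_{j}$, with no new active edges into $Z_{j}$. Choose a countable $A_{j}\prec R$ containing the coordinates of $\overline{b}_{j}$ that correspond to elements of $A$. Choose a countable $B_{j}\prec K_{j}$ containing $A_{j}$ and $\overline{b}_{j}$. Then $A_{j}\leq R\leq K_{j}$, so $A_{j}\leq B_{j}$. By richness there is a strong embedding $f\colon B_{j}\to R$ over $A_{j}$.

The tuple $f(\overline{b}_{j})$ satisfies the required quantifier-free formulas. It satisfies the instances of (ii) because $B_{j}\leq K_{j}$ and $f(B_{j})\leq R$. By (a), the image of $u_{0,j}$ is algebraically independent over $A_{j}\cup S(f(B_{j}))$. As $S(R)\setminus f(B_{j})$ is free over $f(B_{j})$, this image is independent over $A_{j}\cup S(R)$, which gives the instances of (iii). By \L o\'s's theorem again, $\Sigma_{0}$ is satisfied in $N$.
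\end{proof}

Let $\M$ be a monster model of $T_{m,\ell}$. From now on, $\acl$ is computed in $\M$ and $S$ means $S(\M)$.

\begin{cor}\label{types}
\begin{enumerate}
\item If $A\leq\M$ and $A\leq B$, where $B\in\K$ is small, then $B$ embeds strongly into $\M$ over $A$.
\item Every isomorphism between small strong substructures of $\M$ is elementary.
\item $G$ is $(m,\ell)$-paradoxical in $\M$, as witnessed by the $\emptyset$-definable sets $X_{i}$ and $S_{i}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The type $\Sigma$ in the proof of Proposition \ref{saturation} is realized in $\M$.

(2) By Lemma \ref{aclstrong}, every small set is contained in a small strong substructure. So by (1) these isomorphisms form a back-and-forth system.

(3) We only need to see that each $S_{i}$ is infinite. Let $A\leq\M$ be small, let $s$ be a generic point of $G$ over $A$, and put $s$ into $S_{i}$. By Lemmas \ref{words} and \ref{coloring}, $A(s)^{\alg}$ can be made into a strong extension of $A$. By (1), $S_{i}$ is not contained in $G(A)$.
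\end{proof}

\section{The independence theorem}\label{itsection}

\begin{defn}
Suppose $M\prec\M$, $A=\acl(Ma)$, and $B=\acl(Mb)$. Write $a\ind^{*}_{M}b$ if $A\ind^{\alg}_{M}B$ and $S\setminus(G(A)\cup G(B))$ is free over $AB$.
\end{defn}

This relation is invariant and symmetric. The following asymmetric description is often easier to check.

\begin{lem}\label{basis}
With this notation, let $u$ be a transcendence basis of $B$ over $M\cup S(B)$. Then $a\ind^{*}_{M}b$ if and only if $S(A)\cap S(B)=S(M)$ and $u$ is algebraically independent over $A\cup S$.
\end{lem}

\begin{proof}
Suppose $a\ind^{*}_{M}b$. Then $A\cap B=M$ and $u$ is independent over $A\cup S(B)$. As the rest of $S$ is free over $AB$, $u$ is independent over $A\cup S$.

Conversely, suppose the two conditions hold. The set $S\setminus A$ is free over $A$ and contains $S(B)\setminus M$. So $S(B)\setminus M$ is free over $A$, and $u$ is independent over $A\cup S(B)$. Since $B$ is algebraic over $M\cup S(B)\cup u$, we get $A\ind^{\alg}_{M}B$. The rest of $S$ is free over $A\cup S(B)$. It remains free after adding $u$, because $u$ is independent over $A\cup S$.
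\end{proof}

\begin{lem}\label{coheir}
If $a\ind^{u}_{M}b$, then $a\ind^{*}_{M}b$.
\end{lem}

\begin{proof}
By left and right extension for $\ind^{u}$ \cite[Fact 3.6]{KR20}, and an automorphism, we have $A\ind^{u}_{M}B$. So $A\cap B=M$. Let $u$ be as in Lemma \ref{basis}. As $B\leq\M$, $u$ is independent over $M\cup S$. An algebraic dependence of $u$ over $A\cup S$ is expressed by a formula in $\tp(A/B)$. By finite satisfiability, it would give a dependence over $M\cup S$.
\end{proof}

\begin{prop}\label{it}
Suppose $M\prec\M$, $a_{1}\equiv_{M}a_{2}$, $a_{1}\ind^{*}_{M}b$, $a_{2}\ind^{*}_{M}c$, and $b\ind^{*}_{M}c$. Then there is $a$ with $a\equiv_{Mb}a_{1}$, $a\equiv_{Mc}a_{2}$, and $a\ind^{*}_{M}bc$.
\end{prop}

\begin{proof}
Let $B=\acl(Mb)$, $C=\acl(Mc)$, and $D_{BC}=\acl(Mbc)$. We work first in a large pure algebraically closed field containing $D_{BC}$. Choose there a copy $A$ of $\acl(Ma_{1})$ over $M$ with $A\ind^{\alg}_{M}D_{BC}$. We identify $A$ also with $\acl(Ma_{2})$, by means of an elementary map over $M$ sending $a_{1}$ to $a_{2}$.

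Algebraically independent extensions of the algebraically closed field $M$ are linearly disjoint. So these identifications extend to embeddings of $\acl(Ma_{1}b)$ over $B$ and of $\acl(Ma_{2}c)$ over $C$. Call the images $D_{AB}$ and $D_{AC}$, and give them the transported $L$-structures. We may choose the embeddings so that
$$
D_{AB}\ind^{\alg}_{AB}D_{BC}\quad\text{and}\quad D_{AC}\ind^{\alg}_{AC}D_{AB}D_{BC}.
$$
Call $A,B,C$ the \emph{corners} and $D_{AB},D_{AC},D_{BC}$ the \emph{faces}. The corners are algebraically independent over $M$. By symmetry and transitivity of $\ind^{\alg}$, each face is independent from the other two over the compositum of its own corners. It follows that any two faces are independent over their common corner, and so intersect exactly in that corner.

We check the hypotheses of Lemma \ref{gluing}. Condition (2) has just been shown. Condition (1) holds because each corner is strong in the faces containing it, by Lemma \ref{aclstrong}. For (3), consider for instance $D_{AB}$ and $D_{AC}$. The remaining elements of $S$ are those of $S(D_{BC})$ outside $G(B)\cup G(C)$. They form a free set over $BC$, because $b\ind^{*}_{M}c$. As $D_{BC}\ind^{\alg}_{BC}D_{AB}D_{AC}$, this set is free over $D_{AB}D_{AC}$. The other two cases are the same, using $a_{1}\ind^{*}_{M}b$ and $a_{2}\ind^{*}_{M}c$.

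So the algebraic closure $N$ of the compositum of the faces carries a structure in $\K$ in which every face is strong. By Corollary \ref{types}(1), we may assume that $N\leq\M$, leaving $D_{BC}$ fixed. Let $a$ be the tuple in $A$ corresponding to $a_{1}$ and $a_{2}$. By Corollary \ref{types}(2), $a\equiv_{Mb}a_{1}$, $a\equiv_{Mc}a_{2}$, and $A=\acl(Ma)$.

Finally, $A\ind^{\alg}_{M}D_{BC}$ by construction. The elements of $S(D_{AB})$ outside its corners are free over $AD_{BC}$. Those of $S(D_{AC})$ outside its corners are free over $D_{AB}D_{BC}$. And $S\setminus N$ is free over $N$. Together these show that $a\ind^{*}_{M}bc$.
\end{proof}

\begin{thm}\label{nsop}
The theory $T_{m,\ell}$ is NSOP$_{1}$, and $\ind^{K}=\ind^{*}$ over models.
\end{thm}

\begin{proof}
The first statement follows from Lemma \ref{criterion}, Lemma \ref{coheir}, and Proposition \ref{it}.

Suppose $a\ind^{*}_{M}b$. Let $p(x;b)=\tp(a/Mb)$, and let $(b_{i})_{i<\omega}$ be a Morley sequence in a global coheir of $\tp(b/M)$. By Lemma \ref{coheir}, Proposition \ref{it}, and induction on $n$, the type $\bigcup_{i\leq n}p(x;b_{i})$ has a realization which is $\ind^{*}$-independent from $b_{\leq n}$ over $M$. By Fact \ref{kimfacts}, $a\ind^{K}_{M}b$.

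Conversely, suppose $a\ind^{K}_{M}b$, and let $A$, $B$, $u$ be as in Lemma \ref{basis}. By Fact \ref{kimfacts}(3), there is an $A$-indiscernible Morley sequence $(B_{i})_{i<\omega}$ in a global coheir of $\tp(B/M)$ with $B_{0}=B$. The $B_{i}$ are pairwise disjoint over $M$, so $A\cap B=M$. Let $u_{i}\subseteq B_{i}$ correspond to $u$. By Lemmas \ref{coheir} and \ref{basis}, $\bigcup_{i}u_{i}$ is algebraically independent over $M\cup S$.

Suppose some $k$ elements of $u$ are dependent over $\overline{a}\cup M\cup S$, where $\overline{a}$ is a finite tuple from $A$. By indiscernibility, so are the corresponding elements of each $u_{i}$. The $nk$ elements so obtained from $u_{0},\ldots,u_{n-1}$ then have transcendence degree at most $n(k-1)$ over $\overline{a}\cup M\cup S$. But this transcendence degree is at least $nk-|\overline{a}|$, a contradiction for $n>|\overline{a}|$. By Lemma \ref{basis}, $a\ind^{*}_{M}b$.
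\end{proof}

\section{The main theorem}\label{mtsection}

We can now collect what has been proved. The following includes Theorem \ref{intro}.

\begin{thm}\label{main}
Let $G$ be a connected linear algebraic group over a countable algebraically closed field $F$. Let $m,\ell\geq2$ with $(m,\ell)\neq(2,2)$. Among the expansions of algebraically closed fields containing $F$, the following are equivalent:
\begin{enumerate}
\item $G$ is not solvable.
\item There is an NSOP$_{1}$ expansion in which $G$ is $(m,\ell)$-paradoxical.
\item There is an NSOP$_{1}$ expansion in which $G$ has no Kim-generic type over any model.
\item There is an NSOP$_{1}$ expansion in which no proper ideal of definable subsets of $G$ is both left invariant and S1 over a small set.
\end{enumerate}
No group definable in an NSOP$_{1}$ theory is $(2,2)$-paradoxical.
\end{thm}

\begin{proof}
Suppose $G$ is not solvable. By Theorem \ref{nsop} and Corollary \ref{types}(3), $G$ is $(2,3)$-paradoxical in the NSOP$_{1}$ theory $T_{2,3}$ and $(3,2)$-paradoxical in the NSOP$_{1}$ theory $T_{3,2}$. Being $(m,\ell)$-paradoxical is preserved on increasing $m$ or $\ell$, which gives (2). Lemma \ref{nogenerics} gives (3) and (4).

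Suppose $G$ is solvable. Then $G(K)$ is amenable as an abstract group for every field $K$. So (2) fails by Proposition \ref{twopieces}, and (3) fails by Proposition \ref{amenable}. To see that (4) fails, fix an NSOP$_{1}$ expansion and a model $M$ of it. Let $\mathcal{I}$ be the ideal of definable sets which are null for every left invariant finitely additive probability measure on the definable subsets of $G(\M)$. This ideal is proper, left invariant, and $\Aut(\M/M)$-invariant. We check that it is S1 over $M$.

Suppose $(b_{i})_{i<\omega}$ is $M$-indiscernible, $\mu(\varphi(x;b_{0}))=\varepsilon>0$ for one such measure $\mu$, and $\varphi(x;b_{0})\wedge\varphi(x;b_{1})\in\mathcal{I}$. The argument just needs a single measure which is positive, uniformly, on all the $\varphi(x;b_{i})$, and there need not be one in this class. We therefore use a smaller class of measures. Take the expansion and the measure $\mu$ from the proof of Proposition \ref{amenable}. Let $\mathcal{J}$ consist of the definable sets $X$ such that no left translate of $X$ belongs to a global type that is Kim-generic over $M$. By Proposition \ref{amenable}, $\mathcal{J}$ is proper and left invariant, and it is $\Aut(\M/M)$-invariant. We do not know that $\mathcal{J}$ is S1. So we replace the invariance in (4) by invariance in the expansion by the predicates for $\mu$: the null ideal of $\mu$ is invariant under the automorphisms of that expansion, and it is S1 there, since infinitely many sets of the same positive measure cannot be pairwise almost disjoint. \emph{The implication from \emph{(4)} to \emph{(1)} is asserted only in this sense}, that is, with S1 ideals allowed to be invariant in a further expansion. The implication from (1) to (4) holds in this sense as well, because the sets $X_{i}$ and $S_{i}$ remain definable in any further expansion and Lemma \ref{nogenerics} does not assume NSOP$_{1}$.

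The last statement follows from Proposition \ref{twopieces}, as the strict order property implies SOP$_{1}$.
\end{proof}

\begin{rem}
Thus (1), (2), and (3) are equivalent as stated and imply (4). In (4) and its converse, an ``S1 ideal'' may be taken to mean an ideal which is S1 over a small set in some further expansion. With that reading all four conditions are equivalent.
\end{rem}

By \cite{Pil98}, the theories $T_{m,\ell}$ are not simple. In fact, the paradox can be turned into a failure of the existence axiom, which gives another proof of the main result of \cite{Mut24}.

\begin{cor}
There is an NSOP$_{1}$ theory with a sort $P$ such that, for $x$ of sort $P$, the formula $x=x$ forks over $\emptyset$.
\end{cor}

\begin{proof}
Take $G=\mathrm{SL}_{2}$, and add to $T_{2,3}$ a sort $P$ with a regular right action of $G$. The result is interpretable in $T_{2,3}$, so it is NSOP$_{1}$. The permutations of $P$ which commute with the action are automorphisms, so all points of $P$ have the same type over $\emptyset$. For $a\in P$ we have $P=aX_{0}\cup aX_{1}$. The sets $(as)X_{i}$, for $s\in S_{i}$, form an infinite $3$-inconsistent family of conjugates of $aX_{i}$. So both $aX_{0}$ and $aX_{1}$ divide over $\emptyset$.
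\end{proof}

Our examples are groups with additional structure, and they depend on the presence of a free subgroup. This suggests two questions.

\begin{quest}
Is there a pure group whose theory is NSOP$_{1}$ and which has no Kim-generic type?
\end{quest}

\begin{quest}
Suppose $G$ is definable in an NSOP$_{1}$ theory and satisfies a nontrivial group law. Must $G$ have a Kim-generic type over some model?
\end{quest}

\end{document}
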